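\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round,comma]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\prob}{P}
\newcommand{\xinf}{X_{(\infty)}}
\newcommand{\Fb}{\overline F}
\newcommand{\RR}{\mathbb R}

\begin{document}
\title{Short Proofs for the Tails of Randomly Weighted Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xinf=\sum_{t\ge1}\Theta_tX_t^+$, where the $X_t$ have a common law and are pairwise asymptotically independent, and the weights $\{\Theta_t\}$ are nonnegative and independent of $\{X_t\}$. For positive $X_t$, Hazra and Maulik proved that regular variation passes from the tail of $\xinf$ to that of $X_1$, provided the weights satisfy the usual moment conditions and their Mellin transform has no zero on a certain vertical line. We give a short proof of this theorem and of the necessity of the Mellin condition. It rests on a telescoping identity for the difference between a sum and its largest term, and on one division of Fourier transforms.

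The same identity applies to their theorem in the direct direction, under the conditions of Denisov and Zwart. For tail index $-\alpha$ with $\alpha\ge1$, we prove that theorem as stated. For $\alpha<1$, we show that it is false as stated, and prove it under an additional condition on the small weights.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\{X_t,t\ge1\}$ be random variables with common distribution function $F$ and tail $\Fb=1-F$. Throughout, they are \textit{pairwise asymptotically independent}, meaning that $\prob[X_s>x,X_t>x]=o(\Fb(x))$ as $x\to\infty$ whenever $s\ne t$. The weights $\{\Theta_t,t\ge1\}$ are nonnegative, not all almost surely zero, and independent of $\{X_t\}$; they may depend on each other in any way. Our subject is the relation
\begin{equation}\label{eq:goal}
\prob[\xinf>x]\sim\Fb(x)\sum_{t=1}^\infty\E[\Theta_t^\alpha],\qquad\text{where }\xinf=\sum_{t=1}^\infty\Theta_tX_t^+.
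\end{equation}
Here $X^\pm=\max\{\pm X,0\}$, and $\sim$ says that the ratio of the two sides tends to $1$ as $x\to\infty$. A tail $R$ is \textit{regularly varying of index $-\alpha$} if $R(x/u)/R(x)\to u^\alpha$ for every $u>0$. We always take $\alpha>0$.

For a single term with regularly varying tail, \eqref{eq:goal} goes back to \citet{breiman}. For i.i.d.\ nonnegative $X_t$, \citet{RW} obtained it under the following \textit{RW conditions}, in which $\epsilon$ is some number in $(0,\alpha)$:
\begin{enumerate}
\item[(RW1)] $\alpha<1$ and $\sum_t\E[\Theta_t^{\alpha-\epsilon}+\Theta_t^{\alpha+\epsilon}]<\infty$, or
\item[(RW2)] $\alpha\ge1$ and $\sum_t(\E[\Theta_t^{\alpha-\epsilon}+\Theta_t^{\alpha+\epsilon}])^{1/(\alpha+\epsilon)}<\infty$.
\end{enumerate}
Extensions may be found in \citet{HS}, \citet{ZSW}, \citet{OC} and \citet{gao}. \citet{DZ} showed that, for a single term, the moment of order $\alpha+\epsilon$ can be traded for conditions on $x^\alpha\Fb(x)$. The direct theorem of \citet[Theorem~3.1]{HM} carries these conditions over to the series. (All references to that paper are to its arXiv version.)

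The converse problem starts from regular variation of the tail of $\xinf$. \citet{JMRS} solved it for products and for nonrandom weights. The main result that we reprove, Theorem~4.2 of \citet{HM}, solves it for random weights: if the $X_t$ are positive, an RW condition holds and $\sum_t\E[\Theta_t^{\alpha+i\beta}]\ne0$ for all real $\beta$, then \eqref{eq:goal} holds. The original proof cuts the series at an index $m$, treats the finite sum by Bonferroni-type inequalities, bounds the remainder separately for $\alpha<1$ and $\alpha\ge1$, and takes iterated limits. It then invokes Theorem~2.3 of \citet{JMRS}, which is proved through vague compactness and a cancellation theorem based on tempered distributions. The later work of \citet{DMRS} on random vectors, and of \citet{MP} on Sarmanov dependence, also relies on cancellation theorems.

We replace both halves of this argument. For nonnegative $Y_t$,
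$$\sum_tY_t=\sup_tY_t+\sum_t\Bigl(Y_t\wedge\max_{s<t}Y_s\Bigr),$$
and the same holds for the indicators of the events $[Y_t>x]$. A term of the last sum is large only when two of the $Y_t$ are large. One application of dominated convergence therefore compares the tail of the whole series with the sum of the tails, and no result on finite sums is needed. Next, the ratio of the tails of $X_1$ and $\xinf$ is a bounded function satisfying an asymptotic convolution equation. We solve this equation directly, without passing to limit measures. Apart from standard integration theory, the only results quoted are Potter's bound and Fourier inversion.

Several ingredients are borrowed. The division of Fourier transforms is the device by which \citet{kac} proved Wiener's Tauberian theorem for kernels with a second moment; \citet{JMRS} make the same division at the level of distributions. Removing a smoothing kernel by monotonicity is the familiar last step of the Wiener--Pitt theorem \citep[Chapter~4]{BGT}. The use of Minkowski's inequality on truncated terms, the comparison of two weights with their maximum, and the domination of $\Fb$ by the tail of the sum all appear in \citet{HM}.

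Section~\ref{sec:prelim} compares the tail of the sum with the sum of the tails, and then proves a uniform estimate under the conditions of Denisov and Zwart. Section~\ref{sec:direct} gives a counterexample to the direct theorem for $\alpha<1$, and proves that theorem with an added hypothesis in this range only. Section~\ref{sec:converse} proves the main result and the necessity of the Mellin condition. It uses nothing beyond Proposition~\ref{prop:sum} and can be read immediately after it.

\section{Notation and preliminary estimates}\label{sec:prelim}
Let $R:(0,\infty)\to(0,1]$ be nonincreasing and regularly varying of index $-\alpha$, and read $R(x/0)$ as $0$. The letter $K$ denotes a finite constant which may change from line to line, but never depends on $x$ or $t$. A bounded function which is $O(R(x))$ is at most $KR(x)$ for all $x>0$. Potter's bound \citep[Theorem~1.5.6]{BGT} says that, for each $\epsilon\in(0,\alpha)$,
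\begin{equation}\label{eq:potter}
R(x/u)\le K(u^{\alpha-\epsilon}+u^{\alpha+\epsilon})R(x),\qquad x\ge1,\ u\ge0.
\end{equation}
The range $u>x$, not usually included, follows from the case $u=x$ because $R\le1$.

Call a $[0,\infty]$-valued random variable $W$ \textit{negligible} if $\prob[W>x]=o(R(x))$. For $p\ge1$ with $p>\alpha$, let $\|W\|_x$ be the $L^p$ norm of $(W/x)\wedge1$. By the inequalities of Markov and Minkowski,
\begin{equation}\label{eq:norm}
\prob[W>x]\le\|W\|_x^p\qquad\text{and}\qquad\Bigl\|\sum_tW_t\Bigr\|_x\le\sum_t\|W_t\|_x.
\end{equation}
In the other direction,
\begin{equation}\label{eq:layer}
\frac{\|W\|_x^p}{R(x)}=\int_0^1pv^{p-1}\frac{\prob[W>vx]}{R(x)}\,dv.
\end{equation}
If $\prob[W>x]=O(R(x))$, then \eqref{eq:potter}, with $\epsilon<p-\alpha$, bounds the integrand for $x\ge1$ by the integrable function $Kv^{p-1-\alpha-\epsilon}$. So the ratio in \eqref{eq:layer} is bounded on $(0,\infty)$, and it tends to $0$ if $W$ is negligible.

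We shall work under two domination conditions:
\begin{enumerate}
\item[(D1)] $\prob[|X_1|>x]=O(R(x))$, and each $\Theta_t$ is negligible.
\item[(D2)] For some $x_0$, we have $\E[R(x/\Theta_t)]\le B_tR(x)$ for all $t$ and all $x\ge x_0$, where $\sum_tB_t^{1/p}<\infty$ for some $p\ge1$ with $p>\alpha$.
\end{enumerate}

\begin{lemma}\label{lem:neg}
Assume \textup{(D1)} and \textup{(D2)}.
\begin{enumerate}
\item[(a)] If $W$ is negligible and independent of $\Theta_t$, then $\Theta_tW$ is negligible.
\item[(b)] If each $Z_t$ is negligible and $Z_t\le\Theta_t|X_t|$, then $\sum_tZ_t$ is negligible and $\sum_t\prob[Z_t>x]=o(R(x))$.
\item[(c)] If $S\le S'\le S+W$ with $W$ negligible, then $\prob[S>x]/R(x)$ and $\prob[S'>x]/R(x)$ have the same upper limit and the same lower limit.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Given $\delta>0$, choose $a$ with $\prob[W>y]\le\delta R(y)$ for $y\ge a$. Then
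$$\prob[\Theta_tW>x]\le\delta\E[R(x/\Theta_t)]+\prob[\Theta_t>x/a]\le(\delta B_t+o(1))R(x).$$

(b) Condition on $\Theta_t$ and use the boundedness of \eqref{eq:layer} for $W=|X_1|$. This gives $\|Z_t\|_x^p\le K\E[R(x/\Theta_t)]\le KB_tR(x)$ for $x\ge x_0$. Also $\|Z_t\|_x^p=o(R(x))$ for each $t$. By dominated convergence, $(\sum_t\|Z_t\|_x)^p=o(R(x))$. By \eqref{eq:norm} and $p\ge1$, this quantity bounds both $\prob[\sum_tZ_t>x]$ and $\sum_t\prob[Z_t>x]$.

(c) We have $\prob[S>x]\le\prob[S'>x]\le\prob[S>(1-\delta)x]+\prob[W>\delta x]$. Divide by $R(x)$, let $x\to\infty$, and then let $\delta\downarrow0$.
\end{proof}

\begin{proposition}\label{prop:sum}
Assume \textup{(D1)} and \textup{(D2)}, and let $0<c<\infty$. Then
$$\prob[\xinf>x]\sim cR(x)\quad\text{if and only if}\quad\sum_t\prob[\Theta_tX_t>x]\sim cR(x).$$
\end{proposition}
\begin{proof}
Put $Y_t=\Theta_tX_t^+$, $M_0=0$, $M_t=Y_t\vee M_{t-1}$, $Z_t=Y_t\wedge M_{t-1}$ and $M=\sup_tY_t$. For any function $f$,
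$$f(Y_t)=f(M_t)-f(M_{t-1})+f(Z_t).$$
Sum over $t$, first with $f(y)=y$ and then with $f$ the indicator of $(x,\infty)$, where $x>0$. Taking expectations in the second case, we get
\begin{equation}\label{eq:identity}
\xinf=M+\sum_tZ_t,\qquad\sum_t\prob[Y_t>x]=\prob[M>x]+\sum_t\prob[Z_t>x].
\end{equation}
For $s<t$, asymptotic independence makes $X_s^+\wedge X_t^+$ negligible. Since $Z_1=0$ and
$$Z_t\le\max_{s<t}\,(\Theta_s\vee\Theta_t)(X_s^+\wedge X_t^+),\qquad t\ge2,$$
each $Z_t$ is negligible by Lemma~\ref{lem:neg}(a). By \eqref{eq:identity} and parts (b) and (c) of the lemma, both statements are equivalent to $\prob[M>x]\sim cR(x)$.
\end{proof}

The rest of this section is needed only in Section~\ref{sec:direct}. Suppose that $\Fb(x)=x^{-\alpha}L(x)$ is regularly varying of index $-\alpha$, and put $m(x)=\int_{[0,x]}v^\alpha F(dv)$. A positive integrable function $g$ on $[0,\infty)$ belongs to $\mathcal S_d$ if
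$$\int_0^sg(s-r)g(r)\,dr\sim2g(s)\int_0^\infty g(r)\,dr\qquad\text{as }s\to\infty.$$
The function $L$ is of \textit{type 3} if $L(x)=c(x)\prob[U>\log x]$, and of \textit{type 4} if $L(x)=c(x)\prob[U>\log x]/\prob[V>\log x]$. Here $c(x)$ has a limit in $(0,\infty)$, and $U$ and $V$ are unbounded above, with hazard rates tending to $0$. We fix one such representation. The four \textit{DZ conditions} are listed below, each with a comparison function $h$.
\begin{enumerate}
\item[(DZ1)] $\limsup_{x\to\infty}\sup_{1\le y\le x}L(y)/L(x)<\infty$; here $h\equiv\infty$.
\item[(DZ2)] $L$ is of type 3 or 4 and $L(e^s)\in\mathcal S_d$; here $h=\Fb$.
\item[(DZ3)] $L$ is of type 3 or 4 and $\prob[U>s]\in\mathcal S_d$; here $h(x)=x^{-\alpha}\prob[U>\log x]$.
\item[(DZ4)] $m(x)\to\infty$ and $\limsup_{x\to\infty}\sup_{\sqrt x\le y\le x}L(y)/L(x)<\infty$; here $h=\Fb/m$.
\end{enumerate}
A pair $(\Theta,X_1)$ satisfies one of these conditions if $F$ does and $\prob[\Theta>x]=o(h(x))$.

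The next inequality will give both the product theorem of \citet{DZ} and the uniformity required in (D2). The split at $\sqrt x$ in its last case follows \citet{HM}.

\begin{lemma}\label{lem:DZ}
Let $F$ satisfy a DZ condition. There are constants $K$ and $x_0$ such that, for every random variable $\Theta\ge0$, every $a\ge1$ and every $x\ge x_0\vee a^2$,
$$\frac{\E[\Fb(x/\Theta);\Theta>2a]}{\Fb(x)}\le K\bigl(\E[\Theta^\alpha;\Theta>a]+\gamma\bigr),\qquad\text{where }\gamma=\sup_{y\ge a}\frac{\prob[\Theta>y]}{h(y)}.$$
\end{lemma}
\begin{proof}
Below, $x_0$ is large and depends on neither $\Theta$ nor $a$.

Under (DZ1), we have $L(y)\le KL(x)$ for all $0<y\le x$, since $L\le1$ on $(0,1]$ and $L(1)>0$. Thus $\Fb(x/u)\le Ku^\alpha\Fb(x)$ for $u\ge1$, which suffices.

Under (DZ2) or (DZ3), $h(y)=y^{-\alpha}g(\log y)$ with $g\in\mathcal S_d$. Moreover $\Fb(y)/h(y)$ equals $1$, $c(y)$ or $c(y)/\prob[V>\log y]$, and is locally bounded on $[1,\infty)$. Hence
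\begin{equation}\label{eq:h}
\int_1^xh(x/v)h(v)\frac{dv}v\le Kh(x),\qquad\frac{\Fb(y)}{h(y)}\le K\frac{\Fb(x)}{h(x)}\quad(1\le y\le x).
\end{equation}
The case $y=1$ gives $\prob[\Theta>x]\le\gamma h(x)\le K\gamma\Fb(x)$. As $\Fb(y/2)\le K\Fb(y)$ for all $y>0$, we have $\Fb(x/u)\le K\int_{u/2}^u\Fb(x/v)\,dv/v$. By Fubini's theorem and \eqref{eq:h},
\begin{align*}
\E[\Fb(x/\Theta);2a<\Theta\le x]&\le K\int_a^x\Fb(x/v)\prob[\Theta>v]\frac{dv}v\\
&\le K\gamma\frac{\Fb(x)}{h(x)}\int_1^xh(x/v)h(v)\frac{dv}v\le K\gamma\Fb(x).
\end{align*}

Under (DZ4), $\Fb(y)\le K(x/y)^\alpha\Fb(x)$ for $\sqrt x\le y\le x$. We must bound $\prob[\Theta X>x,\Theta>2a]$, where $X$ has law $F$ and is independent of $\Theta$. The part with $X>\sqrt x$ equals
$$\E\bigl[\Fb\bigl((x/\Theta)\vee\sqrt x\bigr);\Theta>2a\bigr]\le K\E[\Theta^\alpha;\Theta>a]\Fb(x).$$
On the part with $X\le\sqrt x$, the weight $\Theta$ exceeds $x/(X\vee1)$, which lies in $[\sqrt x,x]\subset[a,x]$. So this part is at most
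\[
\frac{\gamma}{m(\sqrt x)}\E\Bigl[\Fb\Bigl(\frac x{X\vee1}\Bigr);X\le\sqrt x\Bigr]\le K\gamma\frac{1+m(\sqrt x)}{m(\sqrt x)}\Fb(x)\le K\gamma\Fb(x).\qedhere
\]
\end{proof}

\section{The tail of the series under the DZ conditions}\label{sec:direct}
In this section we make the following assumptions of \citet[Theorem~3.1]{HM}.
\begin{enumerate}
\item[(H1)] $\Fb$ is regularly varying of index $-\alpha$, and $\prob[X_1<-x]=o(\Fb(x))$.
\item[(H2)] For every $t$, $\prob[\Theta_t>x]=o(\Fb(x))$ and $(\Theta_t,X_1)$ satisfies a DZ condition.
\item[(H3)] Put $C_t=\sup_{x\ge1}\prob[\Theta_t>x]/h(x)$ and $b_t=\E[\Theta_t^\alpha]+C_t$. If $\alpha<1$, then $\sum_tb_t<\infty$. If $\alpha\ge1$, then $\sum_tb_t^{1/(\alpha+\epsilon)}<\infty$ for some $\epsilon>0$.
\end{enumerate}
Under (DZ1), $C_t=0$. In the other cases we have restricted their supremum to $x\ge1$, which can only weaken the assumption. Their theorem asserts that (H1)--(H3) imply \eqref{eq:goal} and the almost sure finiteness of $\xinf$. For $\alpha<1$ this is not so.

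\begin{example}\label{ex}
Let $\alpha<1$, and let the $X_t$ be i.i.d.\ with $\Fb(x)=x^{-\alpha}(1+\alpha\log x)$ for $x\ge1$. This function decreases from $1$ to $0$. As $L$ increases, the supremum in (DZ1) is identically $1$. Take the constant weights $\Theta_t=n_t^{-1/\alpha}$, where $n_t=(t+2)\log^2(t+2)$. Since $\sum_t1/n_t<\infty$, (H1)--(H3) hold. However,
$$\sum_t\prob[\Theta_tX_t>1]=\sum_t\frac{1+\log n_t}{n_t}\ge\sum_t\frac1{(t+2)\log(t+2)}=\infty.$$
By the second Borel--Cantelli lemma, $\xinf=\infty$ almost surely.
\end{example}

The failure comes from the small weights, whose contribution is measured by
$$A_t=\sup_{x\ge1}\frac{\E[\Fb(x/\Theta_t);\Theta_t\le1]}{\Fb(x)}.$$
In display (3.11) of \citet{HM}, this ratio is bounded by $2\E[\Theta_t^\alpha]$ for large $x$, on the grounds that $\Fb(x/u)/\Fb(x)\to u^\alpha$ uniformly on $(0,1)$. Uniform convergence controls only the additive error, so it gives no such bound uniformly in $t$. The theorem can be repaired as follows.

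\begin{theorem}\label{thm:direct}
Assume \textup{(H1)--(H3)}. If $\alpha<1$, assume also that $\sum_tA_t<\infty$. Then $\xinf$ is almost surely finite and
$$\prob\Bigl[\sup_{n\ge1}\sum_{t=1}^n\Theta_tX_t>x\Bigr]\sim\prob[\xinf>x]\sim\Fb(x)\sum_{t=1}^\infty\E[\Theta_t^\alpha].$$
\end{theorem}
\begin{proof}
Take $R=\Fb$, so that (D1) holds. We split $\E[\Fb(x/\Theta_t)]$ at $\Theta_t=1$ and $\Theta_t=2$. The middle range contributes at most $\Fb(x/2)\E[\Theta_t^\alpha]$, and Lemma~\ref{lem:DZ} with $a=1$ covers the upper range. Thus, for $x\ge x_0$,
\begin{equation}\label{eq:Bt}
\prob[\Theta_tX_t>x]=\E[\Fb(x/\Theta_t)]\le B_t\Fb(x),\qquad B_t=A_t+Kb_t.
\end{equation}
If $\alpha<1$, this is (D2) with $p=1$. If $\alpha\ge1$, choose $p\in(\alpha,\alpha+\epsilon)$ and put $\lambda=p/(\alpha+\epsilon)<1$. By \eqref{eq:potter} and Jensen's inequality, $A_t\le K\E[\Theta_t^{\alpha\lambda}]\le Kb_t^\lambda$. The $b_t$ are bounded, so $B_t^{1/p}\le Kb_t^{1/(\alpha+\epsilon)}$, and again (D2) holds.

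For fixed $t$ and $a$, bounded convergence gives
$$\frac{\E[\Fb(x/\Theta_t);\Theta_t\le2a]}{\Fb(x)}\to\E[\Theta_t^\alpha;\Theta_t\le2a].$$
The bound of Lemma~\ref{lem:DZ} for the remaining part tends to $0$ as $a\to\infty$. Hence $\prob[\Theta_tX_t>x]/\Fb(x)\to\E[\Theta_t^\alpha]$. Since $\sum_tB_t<\infty$, \eqref{eq:Bt} allows us to sum these limits over $t$. Proposition~\ref{prop:sum} now gives \eqref{eq:goal}, and in particular $\xinf<\infty$ almost surely.

Finally, the supremum $S$ of the partial sums satisfies $S\le\xinf\le S+\sum_t\Theta_tX_t^-$. The last series is negligible by (H1) and Lemma~\ref{lem:neg}(a) and (b), so part (c) completes the proof.
\end{proof}

\begin{remark}
Suppose that $L(y)\le KL(x)$ for $y\ge x\ge1$, as happens when $L$ has a finite positive limit or is of type 3. Then $A_t\le K\E[\Theta_t^\alpha]$, and the added assumption follows from (H3). Restrictions of this kind on $L$ occur, for nonrandom weights, in the appendix of \citet{MS}. For general $L$, it is enough by \eqref{eq:potter} that $\sum_t\E[\Theta_t^{\alpha-\epsilon};\Theta_t\le1]<\infty$ for some $\epsilon\in(0,\alpha)$. In neither case is a moment of order above $\alpha$ required.
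\end{remark}

\section{The tail of a summand from the tail of the series}\label{sec:converse}
We come to the main result. Regular variation of $\Fb$ is no longer assumed.

\begin{theorem}[\citealp{HM}, Theorem~4.2]\label{thm:main}
Let the $X_t$ be positive, identically distributed and pairwise asymptotically independent. Let the weights $\{\Theta_t\}$ be independent of $\{X_t\}$ and satisfy \textup{(RW1)} or \textup{(RW2)}. Suppose that $\xinf$ is almost surely finite, that its tail is regularly varying of index $-\alpha$, and that
\begin{equation}\label{eq:mellin}
\sum_{t=1}^\infty\E[\Theta_t^{\alpha+i\beta}]\ne0\qquad\text{for all }\beta\in\RR.
\end{equation}
Then \eqref{eq:goal} holds. In particular, $\Fb$ is regularly varying of index $-\alpha$.
\end{theorem}

Define a measure $\mu$ on $\RR$ by $\mu(B)=\sum_t\E[\Theta_t^\alpha;\log\Theta_t\in B]$. Either RW condition gives
\begin{equation}\label{eq:moment}
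\int e^{\epsilon|r|}\mu(dr)\le\sum_t\E[\Theta_t^{\alpha-\epsilon}+\Theta_t^{\alpha+\epsilon}]<\infty.
\end{equation}
So $\mu$ is finite and its Fourier transform $\widehat\mu(\beta)=\int e^{i\beta r}\mu(dr)$ is smooth. This transform is the sum in \eqref{eq:mellin}. The following lemma restates Proposition~\ref{prop:sum} in terms of $\mu$.

\begin{lemma}\label{lem:conv}
Let the $X_t$ be positive, let an RW condition hold, and let $\Fb=O(R)$, with $R$ as in Section~\ref{sec:prelim}. Define the bounded function $\phi(s)=\Fb(e^s)/R(e^s)$, $s\in\RR$. Then, for $0<c<\infty$, we have $\prob[\xinf>x]\sim cR(x)$ if and only if
$$\phi*\mu(s)=\int\phi(s-r)\mu(dr)\to c\qquad\text{as }s\to\infty.$$
\end{lemma}
\begin{proof}
Condition (D1) holds because $\prob[\Theta_t>x]=O(x^{-\alpha-\epsilon})$. By \eqref{eq:potter}, (D2) holds with $B_t=K\E[\Theta_t^{\alpha-\epsilon}+\Theta_t^{\alpha+\epsilon}]$, taking $p=1$ under (RW1) and $p=\alpha+\epsilon$ under (RW2). Moreover,
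$$\Bigl|\sum_t\frac{\prob[\Theta_tX_t>x]}{R(x)}-\phi*\mu(\log x)\Bigr|\le(\sup\phi)\sum_t\E\Bigl|\frac{R(x/\Theta_t)}{R(x)}-\Theta_t^\alpha\Bigr|.$$
The right side tends to $0$ by \eqref{eq:potter}, \eqref{eq:moment} and dominated convergence. Now apply Proposition~\ref{prop:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R(x)=\prob[\xinf>x]$. Choose $t$ and $\eta>0$ with $\prob[\Theta_t>\eta]>0$. Since $\prob[\Theta_t>\eta]\Fb(x)\le R(\eta x)$, we have $\Fb=O(R)$, and Lemma~\ref{lem:conv} gives $\phi*\mu(s)\to1$. We have to show that $\phi(s)\to\ell:=1/\mu(\RR)$.

Fix $\delta\in(0,1)$. Let $k$ be the probability density proportional to $(\sin(nr)/r)^4$, with $n$ so large that $k$ has mass at most $\delta$ outside $[-\delta,\delta]$. Its Fourier transform is a multiple of the fourfold convolution of the indicator of $[-n,n]$, and so is $C^2$ with compact support. By \eqref{eq:mellin}, the same is true of $\widehat k/\widehat\mu$. The inverse Fourier transform $q$ of this quotient is bounded, and is $O(r^{-2})$ by two integrations by parts. Thus $q$ is integrable and $\widehat q\,\widehat\mu=\widehat k$. It follows that $k=\mu*q$ almost everywhere and $\int q=\ell$. By Fubini's theorem and dominated convergence,
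$$\phi*k(s)=(\phi*\mu)*q(s)\to\ell\qquad\text{as }s\to\infty.$$

Both $\Fb$ and $R$ are nonincreasing. Splitting the convolution integral at $|r|=\delta$ therefore gives
\begin{align*}
\phi*k(s+\delta)&\le\phi(s)\frac{R(e^s)}{R(e^{s+2\delta})}+\delta\sup\phi,\\
\phi*k(s-\delta)&\ge(1-\delta)\,\phi(s)\frac{R(e^s)}{R(e^{s-2\delta})}.
\end{align*}
The two ratios tend to $e^{2\alpha\delta}$ and $e^{-2\alpha\delta}$ respectively, so
$$e^{-2\alpha\delta}(\ell-\delta\sup\phi)\le\liminf_{s\to\infty}\phi(s)\le\limsup_{s\to\infty}\phi(s)\le\frac{e^{2\alpha\delta}\ell}{1-\delta}.$$
Letting $\delta\downarrow0$ finishes the proof.
\end{proof}

Lemma~\ref{lem:conv} also shows that \eqref{eq:mellin} is necessary. The example is a variant of the log-periodic one of \citet{JMRS}, with the oscillation placed in the tail instead of the density.

\begin{theorem}[\citealp{HM}, Theorem~4.3]\label{thm:nec}
Let $\{\Theta_t\}$ satisfy an RW condition, and suppose that the sum in \eqref{eq:mellin} vanishes at some $\beta_0\in\RR$. Then there are i.i.d.\ positive $X_t$, independent of the weights, for which $\Fb$ is not regularly varying, although $\xinf$ is almost surely finite with a regularly varying tail of index $-\alpha$.
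\end{theorem}
\begin{proof}
Since $\mu(\RR)>0$, we have $\beta_0\ne0$. Put $b=\alpha/(\alpha+|\beta_0|)$ and
$$\Fb(x)=x^{-\alpha}\bigl(1+b\sin(\beta_0\log x)\bigr),\qquad x\ge1.$$
This is a tail function, because $\Fb(1)=1$ and its derivative is at most $x^{-\alpha-1}(-\alpha+b\alpha+b|\beta_0|)=0$. It is not regularly varying, because $\Fb(e^{\pi/\beta_0}x)/\Fb(x)$ is a nonconstant periodic function of $\log x$.

Take $R(x)=1\wedge x^{-\alpha}$. Then $\phi(s)=1+b\sin(\beta_0s)$ for $s\ge0$, and $\phi(s)=1$ for $s<0$. As $\widehat\mu(\beta_0)=0$, we have $\int\sin(\beta_0(s-r))\mu(dr)=0$ for every $s$. Hence $|\phi*\mu(s)-\mu(\RR)|\le\mu((s,\infty))\to0$. Lemma~\ref{lem:conv} gives $\prob[\xinf>x]\sim\mu(\RR)x^{-\alpha}$, which also shows that $\xinf$ is almost surely finite.
\end{proof}

\end{document}
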